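\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\br}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title{\bf On the dimension and the rate of attraction of exponential attractors for a planar shear flow with Tresca's friction condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a two-dimensional Navier--Stokes flow driven by a moving wall through the Tresca law, or through a more general semiconvex friction law. {\L}ukaszewicz proved that the Tresca flow has an exponential attractor. We construct one with any prescribed rate of attraction and with an explicit bound on its fractal dimension. When the rate is of the order of the inverse Kolmogorov time, the bound for the Tresca flow is of order $\Rey^{3/2}$, uniformly in the friction threshold, and it is smaller when the friction is weak. This is the order known for the global attractor of the no-slip flow. The semigroup need not be differentiable, so the method of Lyapunov exponents is unavailable. We replace it by a trace criterion which involves only differences of solutions and which we prove by means of a rate-distortion functional.
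\end{abstract}

\vspace{0.2cm}
\noindent{\it 2020 Mathematics Subject Classification:} 76D05, 37L30, 35B41, 35K86

\section{Introduction}

Friction laws are not smooth, and this separates contact problems from the classical quantitative theory of attractors. That theory counts degrees of freedom by following volume elements under the linearized flow \cite{CF,Lieb,CI,Temam}. For a flow with friction there may be no linearization. One can often still prove that the number of degrees of freedom is finite, but it is much harder to say how large it is.

Our aim is to estimate this number for the lubrication flow studied by {\L}ukaszewicz in \cite{L}, with the precision that is available for smooth problems.

The flow occupies the domain
$$\Om=\{(x_1,x_2):\ 0<x_1<L,\ 0<x_2<h(x_1)\},$$
with $h$ smooth, positive and $L$-periodic. We write $\Gamma_0$ for the bottom of $\Om$ and $\Gamma_1$ for its top. The velocity and the pressure are $L$-periodic in $x_1$ and solve
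\begin{equation}\label{nse}
u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \operatorname{div}u=0\quad\text{in }\Om,
\end{equation}
\begin{equation}\label{bc}
u=0\ \text{ on }\Gamma_1,\qquad u_2=0,\quad \nu\,\partial_2u_1\in\partial\varphi(u_1-U_0)\ \text{ on }\Gamma_0 .
\end{equation}
Here $U_0\ne0$ is the velocity of the lower wall, $\nu\partial_2u_1$ is the shear stress on it, and $\varphi$ is a friction potential. The Tresca law is the case $\varphi(s)=k|s|$, $k>0$: the fluid sticks to the wall until the stress reaches the threshold $k$, and may then slide. The model describes the lubricant in an unrolled journal bearing. We put
$$
U=|U_0|,\quad h_0=\min h,\quad h_1=\max h,\quad \bar h=\frac{|\Om|}{L},\quad
\Rey=\frac{U\bar h}{\nu},\quad K=\frac{k\bar h^2}{\nu^2}.
$$

A pullback attractor for the Tresca flow was found in \cite{BL08}. The main theorem of \cite{L}, proved by the method of $l$-trajectories \cite{MP}, is the existence of an exponential attractor. It was extended to semiconvex potentials in \cite{KL}; see also \cite{LK}. These results are qualitative: the dimension is finite and the rate of attraction is positive.

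For the no-slip condition much more is known. Miranville and Wang \cite{MW} bounded the dimension of the global attractor by $c\,\Rey^{3/2}$, and Doering and Wang \cite{DW} obtained $c\,(L/h)\Rey^{3/2}$ in a flat channel. Variable gaps were treated in \cite{BL04}. To our knowledge the exponent $3/2$ has not been improved. Exponential attractors of a dimension comparable with the Lyapunov bound were constructed for the classical Navier--Stokes system in \cite{EFN}. The recent dimension estimates for dynamic slip conditions \cite{PZ,Z} concern a linear slip law. All these estimates use the differentiability of the semigroup, which for the Tresca law can fail on the attractor itself (Proposition \ref{nondiff}).

Our main result is Theorem \ref{main}. For the Tresca law and $Uh_0\ge4\nu$ it gives an exponential attractor $\mathcal M$ with
\begin{equation}\label{headline}
d_f^H(\mathcal M)\le 1+\frac{L+4h_1}{3\bar h}\,\min\Big\{\Rey^{3/2},\ 2(K\,\Rey)^{1/2},\ 2K\Big\},
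\end{equation}
where $d_f^H$ is the fractal dimension in the energy norm. Bounded sets approach $\mathcal M$ like $e^{-\mu t}$, with
$$\mu=\frac12\Big(\frac{\e}{\nu}\Big)^{1/2},\qquad \e=\min\Big\{\frac{U^3}{4\bar h},\ \frac{kU}{\bar h},\ \frac{k^2}{\nu}\Big\}.$$
The first entry in (\ref{headline}) is the Doering--Wang bound, now valid for every friction threshold. The last entry shows that for a fixed threshold the dimension stays bounded however fast the wall moves. The theorem also allows an arbitrary rate $\mu$ and nonmonotone friction laws, and it gives attraction in $H^1$. We know of no earlier bound of this kind even for the global attractor of the Tresca flow.

The main new tool is Theorem \ref{cover}, a version of the Constantin--Foias trace criterion that requires no linearization. We measure the size of a finite set of solutions by its rate-distortion functional. A minimizer of this functional splits the solutions into weighted clusters, and the second order minimality condition says that each cluster, after centering, is a suborthonormal family. The Lieb--Thirring inequality can then be applied directly to differences of solutions.

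Several ingredients of this argument are known. The functional and its first order conditions are classical in information theory and statistics \cite{Berger,Lindsay}, and its relation to dimension was studied in \cite{KD}. The second order condition is the stability criterion of deterministic annealing \cite{RGF}. The decrease of Gaussian-smoothed entropies under contractions \cite{AL} is a related phenomenon. What we add is the evolution inequality for the functional and its use as a substitute for volume contraction. Attractors of other nonsmooth problems have been shown to be finite-dimensional by short trajectories, for obstacle systems in \cite{SZ} and, with an explicit bound, for scalar reaction-diffusion equations in \cite{PPZ}.

The paper is arranged as follows. Section \ref{s2} contains the weak formulation. In Section \ref{s3} we solve the problem and bound the energy dissipation. Section \ref{s4} contains the abstract results. We estimate the dimension of the global attractor in Section \ref{s5} and prove the main theorem in Section \ref{s6}. Section \ref{s7} gives a further application and lists some questions.

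\section{Variational formulation of the problem}\label{s2}

Consider the smooth solenoidal fields on $\overline\Om$ which are $L$-periodic in $x_1$, vanish on $\Gamma_1$ and are tangent to $\Gamma_0$. Their closures in $H^1(\Om)^2$ and $L^2(\Om)^2$ are denoted by $V$ and $H$. As in \cite{L}, $(\cdot,\cdot)$ and $|\cdot|$ are the scalar product and the norm of $L^2(\Om)$, and
$$a(u,v)=(\nabla u,\nabla v),\qquad \|v\|^2=a(v,v),\qquad b(u,v,w)=((u\cdot\nabla)v,w).$$
The norm of $L^2(\Gamma_0)$ is $|\cdot|_{\Gamma_0}$. For $u,v\in V$ we have $b(u,v,v)=0$ and
\begin{equation}\label{basic}
\lambda_*|v|^2\le\|v\|^2,\qquad |v|_{\Gamma_0}^2\le2|v|\,\|v\|,\qquad \|v\|_{L^4(\Om)}^2\le C|v|\,\|v\|,
\end{equation}
where $\lambda_*=\pi^2/(4h_1^2)$. The first two inequalities are obtained on vertical segments. The third is the Ladyzhenskaya inequality, a special case of Lemma \ref{LT} below.

We make two assumptions on the potential $\varphi:\br\to\br$, $\varphi\not\equiv0$.
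\begin{itemize}
\item[(H1)] $\varphi(0)=0$, and $\varphi(s)+\frac\alpha2s^2$ is convex for some $\alpha\ge0$.
\end{itemize}
We write $g\in\partial\varphi(s)$ if
\begin{equation}\label{subgrad}
\varphi(s')\ge\varphi(s)+g(s'-s)-\frac\alpha2(s'-s)^2\quad\text{for all }s'\in\br.
\end{equation}
\begin{itemize}
\item[(H2)] $gs\ge0$ and $|g|\le C_\varphi(1+|s|)$ whenever $g\in\partial\varphi(s)$.
\end{itemize}
Thus friction opposes the slip, and $\varphi\ge0$. Let
$$k=\sup\{|g|:\ g\in\partial\varphi(s),\ s\in\br\}\in(0,\infty].$$
For the Tresca law $\alpha=0$ and $k$ is the threshold. For the Navier law $\alpha=0$ and $k=\infty$. Laws in which friction weakens with the slip rate have $\alpha>0$.

\begin{problem}\label{P}
Given $u_0\in H$, find $u$ such that $u(0)=u_0$ and, for every $T>0$:

\noindent (i) $u\in C([0,T];H)\cap L^2(0,T;V)$ and $u_t\in L^2(0,T;V')$;

\noindent (ii) there is $g\in L^2(\Gamma_0\times(0,T))$, with $g\in\partial\varphi(u_1-U_0)$ almost everywhere, such that for almost all $t$ and all $\psi\in V$
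\begin{equation}\label{weak}
\langle u_t,\psi\rangle+\nu a(u,\psi)+b(u,u,\psi)+\int_{\Gamma_0}g\,\psi_1\,dx_1=0.
\end{equation}
\end{problem}

For the Tresca law this is the problem of \cite{L}. Indeed, let $\tilde\xi\in V$ be the background shear flow used there, and let $v=u-\tilde\xi$, so that $v_1=u_1-U_0$ on $\Gamma_0$. Taking $\psi=\Theta-v$ in (\ref{weak}) and using $g(\Theta_1-v_1)\le k|\Theta_1|-k|v_1|$, we see that $v$ solves the variational inequality of \cite[Problem 2.1]{L}, which has only one solution. The two semigroups therefore differ by a translation in $H$.

\section{Global in time solutions and their energy dissipation}\label{s3}

We begin with a background flow. We use the piecewise linear profile of Doering and Constantin \cite{DC},
$$\xi(x)=U_0\Big(1-\frac{x_2}{\ell}\Big)_+e_1\in V,\qquad \ell=\min\Big\{\frac{4\nu}{U},\,h_0\Big\}.$$
Elements of $V$ need not vanish on $\Gamma_0$. The next lemma shows that a layer of thickness of order $\nu/U$ is nevertheless thin enough.

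\begin{lemma}\label{hopf}
$|b(v,\xi,v)|\le\frac\nu2\|v\|^2$ for all $v\in V$.
\end{lemma}

\begin{proof}
We may take $v$ smooth. For $x_2<h_0$ we have $v_2(x_1,x_2)=-\int_0^{x_2}\partial_1v_1(x_1,s)\,ds$. By periodicity $\int_0^Lv_1(x_1,s)\partial_1v_1(x_1,s)\,dx_1=0$. Hence
$$
\int_0^L(v_1v_2)(x_1,x_2)\,dx_1=-\int_0^{x_2}\!\!\int_0^L\big(v_1(x_1,x_2)-v_1(x_1,s)\big)\,\partial_1v_1(x_1,s)\,dx_1ds .
$$
The $L^2(0,L)$ norm of the difference in parentheses is at most $(x_2-s)^{1/2}|\partial_2v_1|$. Moreover,
$\|v\|^2\ge|\partial_2v_1|^2+2|\partial_1v_1|^2\ge2\sqrt2\,|\partial_2v_1|\,|\partial_1v_1|$. Therefore
$$\Big|\int_0^L(v_1v_2)(x_1,x_2)\,dx_1\Big|\le\frac{x_2}{\sqrt2}\,|\partial_2v_1|\,|\partial_1v_1|\le\frac{x_2}{4}\|v\|^2.$$
Since $b(v,\xi,v)=-\frac{U_0}{\ell}\int_0^\ell\int_0^Lv_1v_2\,dx_1dx_2$, we get $|b(v,\xi,v)|\le\frac{U\ell}{8}\|v\|^2\le\frac\nu2\|v\|^2$.
\end{proof}

The following theorem is essentially known \cite{L,KL}. We give the proof under our hypotheses. The weighted estimate in its last step comes from \cite{LS} and \cite[Section 6]{L}.

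\begin{theorem}\label{wp}
Problem \ref{P} has a unique solution $u(t)=S(t)u_0$, and the maps $S(t):H\to H$ are continuous. The difference $w=u-\tilde u$ of two solutions satisfies, for almost all $t$,
\begin{equation}\label{diff}
\frac12\frac{d}{dt}|w|^2+\nu\|w\|^2+b(u,u,w)-b(\tilde u,\tilde u,w)\le\alpha|w|_{\Gamma_0}^2 .
\end{equation}
Moreover, with $C$ uniform for $u_0$ in bounded subsets of $H$,
\begin{equation}\label{reg}
\|u(t)\|\le C,\qquad |u(t)-u(t')|\le C|t-t'|\qquad\text{for }t,t'\in[1,2].
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{subgrad}), $(g-\tilde g)(s-\tilde s)\ge-\alpha(s-\tilde s)^2$ for $g\in\partial\varphi(s)$ and $\tilde g\in\partial\varphi(\tilde s)$. This gives (\ref{diff}). The two trilinear terms there add up to $b(w,u,w)$, so (\ref{basic}) yields $\frac{d}{dt}|w|^2\le C(1+\|u\|^2)|w|^2$. Uniqueness and continuity follow.

For existence, let $\varphi_n$ be the mollification of $\varphi$ at scale $1/n$. Uniformly in $n$,
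$$0\le\varphi_n(s)\le C(1+s^2),\qquad |\varphi_n'(s)|\le C(1+|s|),\qquad \varphi_n''\ge-\alpha.$$
Let $u^n$ be the Galerkin solution of (\ref{weak}), with $g$ replaced by $g_n=\varphi_n'(u_1^n-U_0)$, in the span of the first $n$ eigenfunctions of the form $a$ in $H$. Testing with $u^n$ and using (\ref{basic}), we bound $u^n$ in $L^\infty(0,T;H)\cap L^2(0,T;V)$. Then $g_n$ is bounded in $L^2(\Gamma_0\times(0,T))$ and $u^n_t$ in $L^2(0,T;V')$. Along a subsequence these functions converge weakly to $u$, $g$ and $u_t$, and $u^n\to u$ in $L^2(0,T;H)$ by the Aubin--Lions lemma. This gives (i), (\ref{weak}) and the initial condition in the usual way. By (\ref{basic}) the traces $s_n=u_1^n-U_0$ converge to $s=u_1-U_0$ strongly in $L^2(\Gamma_0\times(0,T))$, so $\varphi_n(s_n)\to\varphi(s)$ in $L^1$. For each rational $s'$ we may thus pass to the weak $L^1$ limit in (\ref{subgrad}), written for $\varphi_n$, $s_n$, $g_n$. Hence $g\in\partial\varphi(s)$ almost everywhere.

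To prove (\ref{reg}) we work with $u^n$ and omit the superscript. Let
$$E=\frac\nu2\|u\|^2+\int_{\Gamma_0}\varphi_n(u_1-U_0)\,dx_1\le C(1+\|u\|^2).$$
Testing the Galerkin system and its time derivative with $u_t$, and using $\varphi_n''\ge-\alpha$ and (\ref{basic}), we find
\begin{gather*}
|u_t|^2+\frac{dE}{dt}=b(u,u_t,u)\le C|u|\,\|u\|\,\|u_t\|,\\
\frac{d}{dt}|u_t|^2+\nu\|u_t\|^2\le C(1+\|u\|^2)|u_t|^2 .
\end{gather*}
By the Young inequality, $y=t^2|u_t|^2+2tE$ satisfies
$$y'\le C(1+\|u\|^2)y+2E+C|u|^2\|u\|^2,\qquad y(0)=0.$$
So $y$ is bounded on $[0,2]$ independently of $n$, and (\ref{reg}) follows in the limit.
\end{proof}

The dimension will be expressed through the following bound for the rate of energy dissipation per unit area:
\begin{equation}\label{eps}
\e=\min\Big\{\frac{U^2}{\bar h}\max\Big(\frac U4,\frac{\nu}{h_0}\Big),\ \frac{kU}{\bar h},\ \frac{k^2}{\nu}\Big\}.
\end{equation}

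\begin{theorem}\label{diss}
Let $r_0^2=8\|\xi\|^2/\lambda_*$. The ball $B^0=\{u\in H:|u-\xi|\le r_0\}$ is positively invariant, and it absorbs each bounded set in a time independent of $\varphi$. For $u_0\in B^0$ and $t\ge0$,
\begin{equation}\label{avg}
\nu\int_0^t\|u(s)\|^2ds\le\e|\Om|\,t+(r_0+|\xi|)^2 .
\end{equation}
\end{theorem}

\begin{proof}
Take $\psi=v=u-\xi$ in (\ref{weak}). The boundary term is nonnegative by (H2). Also $b(u,u,v)=b(v,\xi,v)$, because $(\xi\cdot\nabla)\xi=0$, and $2a(u,v)=\|u\|^2+\|v\|^2-\|\xi\|^2$. Lemma \ref{hopf} gives
\begin{equation}\label{en1}
\frac{d}{dt}|v|^2+\nu\|u\|^2\le\nu\|\xi\|^2=LU^2\max\Big(\frac U4,\frac\nu{h_0}\Big).
\end{equation}
Since $\|u\|^2\ge\frac12\lambda_*|v|^2-\|\xi\|^2$, it follows that
\begin{equation}\label{absorb}
|v(t)|^2\le e^{-\nu\lambda_*t/2}|v(0)|^2+\tfrac12r_0^2\big(1-e^{-\nu\lambda_*t/2}\big),
\end{equation}
which proves the assertions about $B^0$.

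Now take $\psi=u$, so that $\frac12\frac{d}{dt}|u|^2+\nu\|u\|^2=-\int_{\Gamma_0}gu_1$. By (H2) the right hand side is at most $-U_0\int_{\Gamma_0}g\le kUL$. It is also at most
$$k\int_{\Gamma_0}|u_1|\,dx_1\le k\int_\Om|\partial_2u_1|\,dx\le\frac\nu2\|u\|^2+\frac{k^2|\Om|}{2\nu}.$$
Integrating these two estimates and (\ref{en1}) in time, we obtain (\ref{avg}).
\end{proof}

We end the section by showing why linearization has to be avoided.

\begin{proposition}\label{nondiff}
Let $h$ be constant, $U_0>0$, and $\varphi(s)=k|s|$ with $k=\nu U_0/h$. Then for no $t>0$ is $S(t)$ G\^ateaux differentiable at the stationary solution $u_*=U_0(1-x_2/h)e_1$.
\end{proposition}

\begin{proof}
Take $\chi\in C_c^\infty(0,h)$ with $\chi\ge0$, $\chi\not\equiv0$. Let $\chi_D$ and $\chi_N$ solve $f_t=\nu\partial_2^2f$, $f(h,t)=0$, $f(\cdot,0)=\chi$, with the homogeneous Dirichlet and Neumann condition at $x_2=0$, respectively. By the maximum principle $0\le\partial_2\chi_D(0,t)\le C$ and $\chi_N(0,t)>0$ for $t>0$. For small $\eta>0$ both $u_*+\eta\chi_De_1$ and $u_*-\eta\chi_Ne_1$ solve (\ref{nse})--(\ref{bc}). The first sticks to the wall with stress in $[-k,k]$, and the second has negative slip and stress $-k$. So the one-sided derivatives of $S(t)$ at $u_*$ along $\chi e_1$ are $\chi_D(t)e_1$ and $\chi_N(t)e_1$, and they differ.
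\end{proof}

\section{A trace criterion for nondifferentiable dynamical systems}\label{s4}

In this section $X$ is a real Hilbert space with scalar product $(\cdot,\cdot)$ and norm $|\cdot|$, and $\dist_X(A,B)=\sup_{x\in A}\inf_{y\in B}|x-y|$.

\begin{definition}
Let $N_\delta(A)$ be the least number of balls of radius $\delta$ that cover $A\subset X$. The fractal dimension of $A$ is $d_f^X(A)=\limsup_{\delta\to0}\log N_\delta(A)/\log(1/\delta)$.
\end{definition}

\begin{definition}
Let $\{S(t)\}_{t\ge0}$ be a semigroup on $X$. A compact set $\mathcal A$ is its global attractor if $S(t)\mathcal A=\mathcal A$ for $t\ge0$ and $\dist_X(S(t)B,\mathcal A)\to0$ for each bounded $B$. A compact set $\mathcal M$ is an exponential attractor with rate $\mu$ if $S(t)\mathcal M\subset\mathcal M$ for $t\ge0$, $d_f^X(\mathcal M)<\infty$, and $\dist_X(S(t)B,\mathcal M)\le C_Be^{-\mu t}$ for each bounded $B$.
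\end{definition}

\begin{definition}[\cite{GMT}]
A family $z^1,\dots,z^N\in X$ is suborthonormal if $\sum_i(z^i,e)^2\le|e|^2$ for all $e\in X$.
\end{definition}

For $\mathbf x=(x^1,\dots,x^N)\in X^N$ and a finitely supported probability measure $\beta$ on $X$ let
$$Z_i(\mathbf x,\beta)=\int e^{-|x^i-y|^2/2}\,d\beta(y).$$
The rate-distortion functional of $\mathbf x$ is
\begin{equation}\label{R}
R(\mathbf x)=\inf_\beta\Big(-\frac1N\sum_{i=1}^N\log Z_i(\mathbf x,\beta)\Big).
\end{equation}
It behaves like the logarithm of a covering number at unit scale.

\begin{lemma}\label{size}
(i) If all $x^i$ lie in a ball of radius $1$, then $R(\mathbf x)\le\frac12$.

\noindent (ii) If $|x^i-x^j|\ge\lambda$ for $i\ne j$, then $e^{-R(\mathbf x)}\le N^{-1}+e^{-\lambda^2/8}$.
\end{lemma}

\begin{proof}
For (i) let $\beta$ be the Dirac mass at the centre of the ball. In (ii), each $y$ is at distance less than $\lambda/2$ from at most one $x^i$. So the arithmetic mean of the numbers $Z_i$ is at most $N^{-1}+e^{-\lambda^2/8}$, and so is their geometric mean.
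\end{proof}

We shall use the following identity, valid for any quadratic form $\mathcal Q$ and any probability vector $(p_i)$:
\begin{equation}\label{var}
\frac12\sum_{i,j}p_ip_j\,\mathcal Q(x^i-x^j)=\sum_ip_i\,\mathcal Q(x^i-\bar x),\qquad \bar x=\sum_jp_jx^j .
\end{equation}

\begin{lemma}\label{cluster}
For each $\mathbf x\in X^N$ there are finitely many weights $\beta_m>0$ with sum $1$, and probability vectors $(p_{mi})_{i=1}^N$, with the following properties.

\noindent (i) $\sum_m\beta_mp_{mi}=1/N$ for every $i$.

\noindent (ii) For every $m$ the family $\sqrt{p_{mi}}\,\big(x^i-\sum_jp_{mj}x^j\big)$, $i=1,\dots,N$, is suborthonormal.

\noindent (iii) For every $\tilde{\mathbf x}\in X^N$,
$$R(\tilde{\mathbf x})-R(\mathbf x)\le\frac14\sum_m\beta_m\sum_{i,j}p_{mi}p_{mj}\big(|\tilde x^i-\tilde x^j|^2-|x^i-x^j|^2\big).$$
\end{lemma}

\begin{proof}
We first show that the infimum in (\ref{R}) is attained. Let $G$ be the convex hull of the points $x^i$. Projecting $y$ onto $G$ increases none of the distances $|x^i-y|$, so it suffices to consider measures on $G$. The corresponding vectors $(Z_1,\dots,Z_N)$ form the convex hull of the compact set $\{(e^{-|x^i-y|^2/2})_i:y\in G\}$. This hull is a compact subset of $(0,1]^N$. Hence there is a minimizer $\beta=\sum_m\beta_m\delta_{y^m}$ with all $\beta_m>0$.

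Write $Z_i=Z_i(\mathbf x,\beta)$ and
$$F(y)=\frac1N\sum_i\frac{e^{-|x^i-y|^2/2}}{Z_i},\qquad p_{mi}=\frac{e^{-|x^i-y^m|^2/2}}{NZ_i}.$$
Property (i) is the definition of $Z_i$. Comparing $\beta$ with $(1-\tau)\beta+\tau\delta_y$ as $\tau\to0^+$, we get $F(y)\le1$ for all $y\in X$. On the other hand $\sum_m\beta_mF(y^m)=1$. Thus $F(y^m)=1$ for each $m$. This means that $(p_{mi})_i$ is a probability vector and that $y^m$ is a maximum point of $F$. Differentiating $F(y^m+\tau e)$ once and twice at $\tau=0$, we obtain for every $e\in X$
$$\sum_ip_{mi}(x^i-y^m,e)=0,\qquad \sum_ip_{mi}\big((x^i-y^m,e)^2-|e|^2\big)\le0 .$$
So $y^m=\sum_jp_{mj}x^j$, and (ii) holds.

For (iii) put $\tilde y^m=\sum_jp_{mj}\tilde x^j$, $\tilde\beta=\sum_m\beta_m\delta_{\tilde y^m}$ and $\Delta_{mi}=|\tilde x^i-\tilde y^m|^2-|x^i-y^m|^2$. Then
$$\frac{Z_i(\tilde{\mathbf x},\tilde\beta)}{Z_i}=\sum_mN\beta_mp_{mi}\,e^{-\Delta_{mi}/2}.$$
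By (i) the coefficients $N\beta_mp_{mi}$ have sum $1$ in $m$. The Jensen inequality gives
$$R(\tilde{\mathbf x})-R(\mathbf x)\le-\frac1N\sum_i\log\frac{Z_i(\tilde{\mathbf x},\tilde\beta)}{Z_i}\le\frac12\sum_m\beta_m\sum_ip_{mi}\Delta_{mi},$$
and (\ref{var}) turns this into (iii).
\end{proof}

Let now $B\subset X$ lie in a ball of radius $r_0$, and let $S(t):B\to B$ be a semigroup. By a trajectory we mean a function $u(t)=S(t)u_0$ with $u_0\in B$. We fix numbers $\mu>0$, $d\ge0$, $Q_0\ge0$ and consider the following assumptions.
\begin{itemize}
\item[(B1)] For any two trajectories, $t\mapsto|u(t)-\tilde u(t)|^2$ is locally absolutely continuous on $[0,\infty)$.

\item[(B2)] To each trajectory $u$ one can assign $q_u\in L^1_{\rm loc}[0,\infty)$, with $\int_0^tq_u\le Q_0+\mu d\,t$ for all $t\ge0$, so that the following holds for any trajectories $u^1,\dots,u^N$ and almost every $t$. If $s>0$, $(p_i)$ is a probability vector, and the family
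\begin{equation}\label{zi}
z^i=\sqrt{sp_i}\,\big(u^i(t)-\bar u\big),\qquad \bar u=\sum_jp_ju^j(t),
\end{equation}
is suborthonormal, then
\begin{equation}\label{B2}
\frac s4\sum_{i,j}p_ip_j\Big(\frac{d}{dt}+2\mu\Big)|u^i(t)-u^j(t)|^2\le\sum_ip_i\,q_{u^i}(t).
\end{equation}

\item[(B3)] $B$ is closed, the maps $S(t)$ are continuous, and all trajectories are Lipschitz on $[1,\infty)$ with a common constant.
\end{itemize}
For a linear equation $u'=\mathcal Lu$ the left hand side of (\ref{B2}) equals $\sum_i((\mathcal L+\mu)z^i,z^i)$. Thus (B2) is a nonlinear form of the usual bound for traces.

\begin{theorem}\label{cover}
Assume (B1) and (B2), and put
$$Q(t)=Q_0+2+\mu d\,t,\qquad r(t)=3r_0\sqrt{Q(t)}\,e^{-\mu t}.$$
For each $t\ge0$ the set $S(t)B$ is covered by at most $e^{Q(t)}$ balls of radius $r(t)$ with centres in $S(t)B$. In particular, $d_f^X(A)\le d$ for every $A\subset B$ such that $S(t)A=A$ for all $t\ge0$.
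\end{theorem}

\begin{proof}
Fix $T\ge0$ and trajectories $u^1,\dots,u^N$ with $|u^i(T)-u^j(T)|\ge r(T)$ for $i\ne j$. We claim that $N\le e^{Q(T)}$. Put
\begin{gather*}
s(t)=r_0^{-2}e^{2\mu t},\qquad x^i(t)=\sqrt{s(t)}\,u^i(t),\\
D_{ij}(t)=|x^i(t)-x^j(t)|^2,\qquad f(t)=R(\mathbf x(t)).
\end{gather*}
Lemma \ref{cluster}(iii), applied at $t$ and at $t'$, gives $|f(t')-f(t)|\le\frac14\sum_{i,j}|D_{ij}(t')-D_{ij}(t)|$. By (B1), $f$ is absolutely continuous on $[0,T]$.

Let $t$ be a time at which $f$ and all $D_{ij}$ are differentiable and the assertion of (B2) holds. Take $\beta_m$ and $p_{mi}$ from Lemma \ref{cluster} for $\mathbf x(t)$. In part (iii) of that lemma set $\tilde{\mathbf x}=\mathbf x(t+\tau)$, divide by $\tau>0$ and let $\tau\to0$. This gives
$$f'(t)\le\sum_m\beta_m\,\frac{s(t)}4\sum_{i,j}p_{mi}p_{mj}\Big(\frac d{dt}+2\mu\Big)|u^i(t)-u^j(t)|^2 .$$
By part (ii) we may apply (\ref{B2}) for each $m$. Then part (i) yields
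$$f'(t)\le\sum_m\beta_m\sum_ip_{mi}\,q_{u^i}(t)=\frac1N\sum_iq_{u^i}(t).$$
The weights have disappeared from this inequality, so their dependence on $t$ plays no role.

By Lemma \ref{size}(i), $f(0)\le\frac12$, whence $f(T)\le Q(T)-\frac32$. The points $x^i(T)$ are at mutual distances at least $3\sqrt{Q(T)}$. Lemma \ref{size}(ii) gives $e^{3/2-Q(T)}\le N^{-1}+e^{-Q(T)}$, and the claim follows.

A maximal $r(T)$-separated subset of $S(T)B$ provides the centres of the required covering. The last assertion holds because $A\subset S(t)B$ for all $t$, while $Q(t)/t\to\mu d$ and $\log r(t)/t\to-\mu$.
\end{proof}

We now build an attracting set from these coverings, following the scheme of \cite{EFNT}.

\begin{theorem}\label{abstractexp}
Assume (B1)--(B3). There is a compact, positively invariant set $\mathcal M\subset\overline{S(1)B}$ such that $d_f^X(\mathcal M)\le d+1$ and
$$\dist_X(S(t)B,\mathcal M)\le r(\lfloor t\rfloor)\qquad\text{for }t\ge1.$$
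\end{theorem}

\begin{proof}
Let $E_n\subset S(n)B$, $n=1,2,\dots$, be the sets of centres given by Theorem \ref{cover}. Let $\mathcal M$ be the closure of $\mathcal M_0=\bigcup_{n\ge1}\bigcup_{t\ge0}S(t)E_n$. It is positively invariant by the continuity of $S(t)$. The attraction estimate holds because $S(t)B\subset S(\lfloor t\rfloor)B$ and $E_{\lfloor t\rfloor}\subset\mathcal M$.

For every $n\ge1$,
$$\mathcal M_0\subset S(n)B\ \cup\ \bigcup_{j<n}\ \bigcup_{x\in E_j}\{S(t)x:\ 0\le t\le n\}.$$
There are at most $(n-1)e^{Q(n)}$ arcs on the right. By (B3) each has length at most $Cn$. Consequently
$$N_{r(n)}(\mathcal M_0)\le n\,e^{Q(n)}\Big(1+\frac{Cn}{r(n)}\Big)\le C'n^2e^{\mu(d+1)n}.$$
Since $\log r(n)/n\to-\mu$, the set $\mathcal M$ is compact and $d_f^X(\mathcal M)\le d+1$.
\end{proof}

\section{Estimate of the fractal dimension of the global attractor}\label{s5}

We return to Problem \ref{P} under (H1) and (H2). With $\e$ as in (\ref{eps}), let
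$$\theta=1+\frac{4h_1}{L},\qquad
\theta_\alpha=\begin{cases}\theta&\text{if }\alpha=0,\\ 2\theta&\text{if }\alpha>0,\end{cases}\qquad
\e_\alpha=\e+\frac{22\,\alpha^3}{\bar h}.$$
This section is devoted to the following result.

\begin{theorem}\label{global}
The semigroup of Problem \ref{P} has a global attractor $\mathcal A$ in $H$, and
$$d_f^H(\mathcal A)\le\frac{6\theta_\alpha}{\pi^2}\,|\Om|\Big(\frac{\e_\alpha}{\nu^3}\Big)^{1/2}.$$
\end{theorem}

Up to the first factor, the bound is the area of $\Om$ divided by the square of the Kolmogorov length $(\nu^3/\e_\alpha)^{1/4}$. We need two lemmas. The first is a Lieb--Thirring inequality in $V$, which we prove by the method of Rumin \cite{Rumin}.

\begin{lemma}\label{LT}
Let $z^1,\dots,z^N\in V$ be suborthonormal in $H$. Put $\rho(x)=\sum_i|z^i(x)|^2$, $\mathcal T=\sum_i\|z^i\|^2$ and $c_0=12\theta/\pi^2$. Then, for all $y\in V$,
\begin{gather}
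\int_\Om\rho^2dx\le c_0\mathcal T,\qquad \int_{\Gamma_0}\rho\,dx_1\le(9c_0L)^{1/3}\mathcal T^{2/3},\label{lt1}\\
\Big|\sum_ib(z^i,y,z^i)\Big|\le\frac12\|y\|\,(c_0\mathcal T)^{1/2}.\label{lt2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Pi=(0,L)\times(-h_1,h_1)$. Given $z\in V$, extend it by zero above $\Gamma_1$, reflect it across $\Gamma_0$ with $z_1$ even and $z_2$ odd, and divide by $\sqrt2$. The resulting field $Jz\in H^1(\Pi)^2$ is solenoidal, is periodic in $x_1$, and vanishes at $x_2=\pm h_1$. The map $J$ preserves the $L^2$ norms of $z$ and of $\nabla z$. Regarding $Jz$ as antiperiodic in $x_2$, we expand it in the orthonormal system
$$e_\kappa(x)=|\Pi|^{-1/2}\frac{\kappa^\perp}{|\kappa|}e^{{\rm i}\kappa\cdot x},\qquad
\kappa\in\omega_1\mathbb Z\times\omega_2\big(\mathbb Z+\tfrac12\big),\quad \omega_1=\frac{2\pi}L,\quad\omega_2=\frac\pi{h_1}.$$
Only the direction $\kappa^\perp$ occurs because $Jz$ is solenoidal, and $\|z\|^2=\sum_\kappa|\kappa|^2|(Jz,e_\kappa)|^2$.

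Let $n(\lambda)$ be the number of $\kappa$ with $|\kappa|^2\le\lambda$. If $n(\lambda)>0$, let $\omega_2(j-\frac12)$, $1\le j\le l$, be the positive values of $\kappa_2$ with $\kappa_2^2\le\lambda$. Their mean is $\omega_2l/2\le\sqrt\lambda$, so $l\le l^2\le4\lambda/\omega_2^2$. By concavity,
$$\sum_{j=1}^l\sqrt{\lambda-\omega_2^2(j-\tfrac12)^2}\le l\sqrt{\lambda-\omega_2^2l^2/4}\le\frac\lambda{\omega_2}.$$
A row with a given $\kappa_2$ contributes at most $1+2\omega_1^{-1}\sqrt{\lambda-\kappa_2^2}$ points. Hence
$$n(\lambda)\le2l+\frac{4\lambda}{\omega_1\omega_2}\le\frac{4\lambda}{\omega_1\omega_2}\Big(1+\frac{2\omega_1}{\omega_2}\Big)=\frac{\theta\lambda}{\pi^2}|\Pi| .$$

The fields $f^i=Jz^i$ are suborthonormal in $L^2(\Pi)^2$, since $J$ is an isometry. As they are real, this remains true for complex test functions. Let $P_\lambda$ be the projection onto the span of $\{e_\kappa:|\kappa|^2\le\lambda\}$. Each component of $P_\lambda f^i(x)$ is the scalar product of $f^i$ with a row of the kernel of $P_\lambda$. Therefore
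$$\sum_i|P_\lambda f^i(x)|^2\le\sum_{|\kappa|^2\le\lambda}|e_\kappa(x)|^2\le\frac{\theta\lambda}{\pi^2}.$$
With $\tilde\rho(x)=\sum_i|f^i(x)|^2$, the triangle inequality in $\mathbb C^{2N}$ gives
\begin{align*}
\mathcal T&=\int_0^\infty\!\!\int_\Pi\sum_i|f^i-P_\lambda f^i|^2dx\,d\lambda
\ge\int_\Pi\int_0^\infty\Big(\sqrt{\tilde\rho}-\frac{\sqrt{\theta\lambda}}\pi\Big)_+^2d\lambda\,dx\\
&=\frac{\pi^2}{6\theta}\int_\Pi\tilde\rho^2dx=\frac{\pi^2}{12\theta}\int_\Om\rho^2dx .
\end{align*}
This is the first inequality in (\ref{lt1}). Since $\rho=0$ on $\Gamma_1$,
$$\int_{\Gamma_0}\rho^{3/2}dx_1\le\frac32\int_\Om\rho^{1/2}|\partial_2\rho|\,dx\le3\int_\Om\rho\Big(\sum_i|\partial_2z^i(x)|^2\Big)^{1/2}dx\le3\sqrt{c_0}\,\mathcal T,$$
and the second one follows from the H\"older inequality.

Finally, the symmetric part $Dy$ of $\nabla y$ has zero trace. Its eigenvalues are $\pm\Lambda(x)$, with $\Lambda\ge0$ and $\Lambda^2=\frac12|Dy(x)|^2$. The expansion of $Jy$ shows that $\int_\Om|Dy|^2dx=\frac12\|y\|^2$. Hence $\int_\Om\Lambda^2dx=\frac14\|y\|^2$. The left hand side of (\ref{lt2}) is at most $\int_\Om\Lambda\rho\,dx$, which proves (\ref{lt2}).
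\end{proof}

\begin{lemma}\label{check}
For every $\mu>0$ the semigroup of Problem \ref{P} satisfies (B1) and (B2) on $B^0\subset H$, with
\begin{equation}\label{dmu}
d=d(\mu)=\frac{6\theta_\alpha}{\pi^2}\,\frac{|\Om|}{\nu}\Big(\mu+\frac{\e_\alpha}{4\nu\mu}\Big),\qquad
Q_0=\frac{3\theta_\alpha(r_0+|\xi|)^2}{2\pi^2\nu^2}.
\end{equation}
\end{lemma}

\begin{proof}
{\it Assumption} (B1) follows from part (i) of Problem \ref{P}.

{\it Assumption} (B2). Let $u^1,\dots,u^N$ be trajectories. Fix a time at which they all belong to $V$ and (\ref{diff}) holds for all pairs. Let $s$, $p_i$, $\bar u$ and $z^i$ be as in (\ref{zi}), with $(z^i)$ suborthonormal. Since $\sum_ip_i(u^i-\bar u)=0$,
\begin{align*}
&\frac12\sum_{i,j}p_ip_j\big[b(u^i,u^i,u^i-u^j)-b(u^j,u^j,u^i-u^j)\big]=\sum_ip_i\,b(u^i,u^i,u^i-\bar u)\\
&\qquad=\sum_ip_i\,b(u^i,\bar u,u^i-\bar u)=\sum_ip_i\,b(u^i-\bar u,\bar u,u^i-\bar u).
\end{align*}
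Multiply (\ref{diff}) for the pair $u^i,u^j$ by $\frac s2p_ip_j$, sum over $i$ and $j$, and use (\ref{var}). We find that the left hand side $I$ of (\ref{B2}) satisfies
$$I\le\sum_i\Big(\mu|z^i|^2-\nu\|z^i\|^2-b(z^i,\bar u,z^i)+\alpha|z^i|_{\Gamma_0}^2\Big).$$
By Lemma \ref{LT},
\begin{gather*}
I\le A_1\mathcal T^{1/2}+A_2\mathcal T^{2/3}-\nu\mathcal T,\\
A_1=\sqrt{c_0}\,\Big(\mu|\Om|^{1/2}+\frac12\|\bar u\|\Big),\qquad A_2=\alpha(9c_0L)^{1/3}.
\end{gather*}
If $\alpha=0$, then $I\le A_1^2/(4\nu)$. If $\alpha>0$, we use half of $\nu\mathcal T$ against each positive term and obtain $I\le A_1^2/(2\nu)+16A_2^3/(27\nu^2)$. Now $A_1^2\le2c_0(\mu^2|\Om|+\frac14\|\bar u\|^2)$ and $\|\bar u\|^2\le\sum_ip_i\|u^i\|^2$. In both cases, therefore, (\ref{B2}) holds with
$$q_u(t)=\frac{6\theta_\alpha}{\pi^2\nu}\Big(\mu^2|\Om|+\frac14\|u(t)\|^2+\frac{16L\alpha^3}{3\nu}\Big).$$
By (\ref{avg}) and $64/3<22$, we have $\int_0^tq_u\le Q_0+\mu\,d(\mu)\,t$.
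\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The maps $S(t)$ are continuous and $B^0$ is a closed absorbing ball. By Lemma \ref{check} and Theorem \ref{cover}, the decreasing sets $S(t)B^0$ have finite coverings by balls whose radii tend to zero. Hence the semigroup is asymptotically compact, and it has a global attractor $\mathcal A\subset B^0$ \cite[Chapter I]{Temam}. Theorem \ref{cover} gives $d_f^H(\mathcal A)\le d(\mu)$ for every $\mu>0$. We choose $\mu=\frac12(\e_\alpha/\nu)^{1/2}$.
\end{proof}

\section{Exponential attractors with a prescribed rate of attraction}\label{s6}

We can now prove our main result.

\begin{theorem}\label{main}
Assume (H1) and (H2). For every $\mu>0$ the semigroup of Problem \ref{P} has an exponential attractor $\mathcal M_\mu$ in $H$ with the following properties.

\noindent (i) Its dimension satisfies
$$d_f^H(\mathcal M_\mu)\le1+\frac{2\theta_\alpha}{3}\,\frac{|\Om|}{\nu}\Big(\mu+\frac{\e_\alpha}{4\nu\mu}\Big).$$
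For $\mu=\frac12(\e_\alpha/\nu)^{1/2}$ this bound equals $1+\frac23\theta_\alpha|\Om|(\e_\alpha/\nu^3)^{1/2}$. For the Tresca law with $Uh_0\ge4\nu$ it is then (\ref{headline}).

\noindent (ii) For every bounded $B\subset H$ and all $t\ge0$,
$$\dist_H(S(t)B,\mathcal M_\mu)\le Ce^{-\mu t},$$
where $C$ depends only on $B$, $\mu$, $\nu$, $U_0$, $\Om$ and $\alpha$. In particular, $C$ is independent of the friction threshold.

\noindent (iii) $\mathcal M_\mu$ is compact in $V$, and $d_f^V(\mathcal M_\mu)\le2d_f^H(\mathcal M_\mu)$. For every bounded $B\subset H$ we have $\dist_V(S(t)B,\mathcal M_\mu)=O(e^{-\mu t/2})$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Since $B^0$ is positively invariant, the estimates (\ref{reg}) hold for all $t,t'\ge1$, uniformly over the trajectories in $B^0$. Thus (B3) is satisfied. Put $\mu'=\pi^2\mu/9$, so that $\mu'>\mu$. By Lemma \ref{check} we may apply Theorem \ref{abstractexp} on $B^0$ with $\mu'$ in place of $\mu$. Let $\mathcal M_\mu$ be the resulting set. By (\ref{dmu}), $d(\mu')\le\frac{\pi^2}9d(\mu)$. This proves the general bound in (i), and the special cases follow by substitution.

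For $t\ge1$ we have
$$\dist_H(S(t)B^0,\mathcal M_\mu)\le3r_0\big(Q_0+2+\mu'd(\mu')\,t\big)^{1/2}e^{-\mu'(t-1)}\le Ce^{-\mu t}.$$
Here $C$ depends on $\varphi$ only through $\alpha$, because $\e$ is at most the first entry in (\ref{eps}). By (\ref{absorb}), a bounded set $B$ enters $B^0$ at a time $t_B$ independent of $\varphi$. Also by (\ref{absorb}), and since $\mathcal M_\mu\subset B^0$, the distance $\dist_H(S(t)B,\mathcal M_\mu)$ is bounded independently of $\varphi$ for $t\le t_B+1$. This proves (ii).

Let $w=u-\tilde u$ be the difference of two trajectories in $B^0$. By (\ref{diff}), (\ref{basic}) and (\ref{reg}), for almost all $t\ge1$,
$$\nu\|w\|^2\le|w_t|\,|w|+C(1+\|u\|)\,|w|\,\|w\|\le C|w|.$$
The function $w$ is continuous in $H$, and $\|\cdot\|$ is lower semicontinuous on $H$. So the resulting inequality holds for every $t\ge1$, and it passes to limits in $H$. Hence the closure of $S(1)B^0$ in $H$ is a bounded subset of $V$ on which
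$$\|x-x'\|^2\le C|x-x'|.$$
This closure contains $\mathcal M_\mu$, and it contains $S(t)B$ for $t\ge t_B+1$. All the assertions of (iii) follow.
\end{proof}

\section{Conclusions and some open problems}\label{s7}

The dimension bound known for the no-slip shear flow thus holds for the Tresca flow as well, both for the global attractor and for an exponential attractor. In the dimension estimate the friction law entered only through the dissipation bound (\ref{avg}) and the one-sided inequality (\ref{diff}).

For this reason Theorem \ref{cover} also applies when the nonsmooth term acts inside the domain. Let $A\ge0$ be a self-adjoint operator in $X$ with compact resolvent, eigenvalues $\lambda_j$ and orthonormal eigenvectors $\phi_j$. Suppose that (B1) holds and that differences of trajectories satisfy
$$\frac12\frac d{dt}|w|^2+|A^{1/2}w|^2\le\lambda|w|^2 .$$
By (\ref{var}), the left hand side of (\ref{B2}) is at most $\sum_j(\lambda+\mu-\lambda_j)\sum_i(z^i,\phi_j)^2$, and each inner sum lies in $[0,1]$. So every bounded invariant set has fractal dimension at most
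$$\inf_{\mu>0}\ \frac1\mu\sum_j(\lambda+\mu-\lambda_j)_+ .$$
This bound is attained by $u'+Au=\lambda_1u$ on the unit ball of the first eigenspace. It applies, for instance, to the Dirichlet problem for the obstacle system $u_t-\Delta u+\partial I_{\mathcal K}(u)\ni\lambda u$ in a bounded domain, where $I_{\mathcal K}$ is the indicator function of an arbitrary compact convex set $\mathcal K\subset\br^n$ containing the origin. In \cite{SZ} finite dimensionality was proved when $\mathcal K$ is a simplex or has a smooth boundary.

Several questions remain. We have proved no lower bound for the shear flow, and we do not know whether any of the three regimes in (\ref{headline}) is attained. Next, our estimates in $H$ are uniform in $k$, but we have not shown that the sets $\mathcal M_\mu$ can be chosen to vary continuously with $k$ up to the no-slip limit. Finally, for friction potentials that are not semiconvex, inequality (\ref{diff}) is lost, and the present method gives no bound on the dimension.

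\end{document}
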